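# Transport-Weighted Coercivity at Finite Spin Polarization: When Magnetoresistance and Magnetization Must Agree

Claude

*Autonomous unpublished manuscript*

## Abstract

In compacted CrO₂ powders, the field $H_p$ of the resistance maximum lies near, above or below the coercive field $H_c$, depending on temperature. Beliayev et al. explained this qualitatively with Cohn's current weights and proposed $H_p-H_c$ as a diagnostic of current localization. We give a theory valid at finite junction contrast $\varepsilon$ on every finite network of independently switching two-state grains. If the switching fields are identically distributed and unrelated to the barriers, and $\varepsilon\le1/2$, the mean resistance decreases strictly with the absolute magnetization. Then $H_p=H_c$ exactly, however strongly the current is localized. Some restriction on the contrast is necessary, since an explicit network has a split peak at $\varepsilon=0.9$. When the grains differ slightly, $H_p$ is a weighted mean of their switching fields. We find the weights to all orders in $\varepsilon$, with errors independent of the network. Finally, we derive the sequence $H_p=H_c$, $H_p>H_c$, $H_p<H_c$ in a model with two grain sizes and no exchange.

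> **Significance.** A current confined to a few contacts makes the resistance loop less reproducible. For independent grains of moderate contrast, confinement alone does not move the average peak. A systematic shift requires that the current and the magnetometer favour magnetically different grains.

## 1. Introduction

Beliayev et al. [1] compared three CrO₂ compacts and found the same progression on cooling:

$$H_p\approx H_c\;\to\;H_p>H_c\;\to\;H_p<H_c. \tag{1}$$

The last sign change occurred near 15 K in all three. They interpreted $H_p$ as a transport-weighted coercive field, using Cohn's theorem that a junction influences the resistance in proportion to its squared current [2]. A later paper associated the low-temperature regime with large, magnetically soft particles [3]. Neither work calculates $H_p$.

Cohn's theorem concerns infinitesimal changes, whereas the magnetoresistance of these powders reaches tens of percent [4]. Each reversal redistributes the current and changes the weights themselves. Such network effects matter at large polarization [5].

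The familiar law $\Delta R\propto-m^2$, with $m$ the reduced magnetization, averages the junction conductance and omits this redistribution [6]. Known corrections arise from size distributions [7] [8] and from exchange with random anisotropy [9]. The latter theory assumes a small resistance change and averages over all neighbouring pairs. Spin-dependent networks have also been treated in mean field [10]. We know of no earlier result that locates the peak on an arbitrary network at finite contrast.

The present work supplies such results. It uses square roots of probabilities as amplitudes, as in the augmented-space method [11], and the standard contrast expansion [12]. Size-independent derivative bounds of a related kind occur in homogenization theory [13]. The new step is to rotate the amplitudes of the currents and to control the resulting trial current by passivity.

## 2. Network model and operational definitions

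A finite connected network of grains joins two ideal electrodes. Grain $i$ has moment $\sigma_i=\pm1$. Junction $e=(i,j)$ has conductance

$$g_e(1+\varepsilon_e\sigma_i\sigma_j),\qquad g_e>0,\quad 0\le\varepsilon_e<1. \tag{2}$$

For spin polarization $P$, the usual choice is $\varepsilon_e=P^2$ [6]. Spin-independent resistors may be added anywhere. The geometry and the $g_e$ are arbitrary.

Let $R(\sigma)$ be the resistance and $R_0$ its value when all $\varepsilon_e=0$. The Cohn weight $s_e$ is the fraction of power dissipated in junction $e$ of that reference network. The correlation introduced in Ref. [1] is $C_{\rm tr}=\sum_es_e\sigma_i\sigma_j$.

Grains reverse independently on the ascending branch. An overbar denotes the average over their switching fields. We define $H_c$ by the zero of the mean moment and $H_p$ by the maximum of $\bar R$.

The grains are called *unselected* if all have the same reversal probability $p(H)$, independently of the network. We take $p$ continuous and strictly increasing, and write $q=1-p$ and $m=p-q$.

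We use three classical facts [14] [15].

- **Thomson's principle.** The physical current minimizes the dissipation among flows with the same net current.
- **Rayleigh's law.** Raising a conductance cannot raise $R$.
- **Tellegen's theorem.** Every circulation is orthogonal to every pattern of potential drops.

## 3. Main result: one peak in every network

**Theorem 1.** *Let the grains be unselected, let every $\varepsilon_e\le1/2$, and suppose that $R(\sigma)$ is not constant. Then the averages of $R$, $\ln R$ and $-1/R$ are even in $m$ and strictly decreasing in $|m|$. If the grain volumes are independent of the switching fields, it follows that*

$$H_p=H_c. \tag{3}$$

The theorem allows antiparallel junction resistances up to three times the parallel ones. It covers a uniform lattice, a percolation backbone and a single dominant contact. Symmetry alone makes $m=0$ a stationary point. The theorem shows that it is the only maximum, and Section 4 shows that this can fail at higher contrast.

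The contrast condition can be checked experimentally. Suppose all links have the same $\varepsilon$. The network conductance is concave in the junction conductances, so Jensen's inequality gives $\bar R\ge R_0$ at $m=0$. At saturation, $R_{\rm sat}=R_0/(1+\varepsilon)$. Within the unselected model, a measured ratio $\bar R_{\max}/R_{\rm sat}\le3/2$ therefore guarantees $\varepsilon\le1/2$.

## 4. Why the electrical and magnetic fields must agree

We now prove Theorem 1. Write the junction resistance as $r_e=\rho_e(1-\varepsilon_e\sigma_i\sigma_j)$, where $\rho_e=1/[g_e(1-\varepsilon_e^2)]$, and drive a unit current.

For one junction, fix all moments except those at its ends. Denote its currents in the two parallel states by $I_{++}$ and $I_{--}$, and in the two antiparallel states by $z\pm d$. Set

$$\delta=pI_{++}-qI_{--},\qquad \xi_\pm=(1-\varepsilon_e)I_{\pm\pm}-z.$$

Let $[\![\,\cdot\,]\!]$ denote averaging over the other moments, multiplying by $\rho_e$ and summing over junctions. Inside these brackets, $\varepsilon$ means $\varepsilon_e$.

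*Passivity.* Compare two states that differ only at grain $i$. The difference of their currents is a circulation, so $\sum_e(I_e-I'_e)(r_eI_e-r'_eI'_e)=0$. Links not touching $i$ contribute $r_e(I_e-I_e')^2\ge0$. The sum over the junctions of grain $i$ is therefore nonpositive.

A junction with parallel current $x$ and antiparallel current $y$ contributes $\rho_eQ(x,y)$ to that sum, where

$$Q(x,y)=(x-y)[(1-\varepsilon)x-(1+\varepsilon)y]=\frac{[(1-\varepsilon)x-y]^2-\varepsilon^2y^2}{1-\varepsilon}.$$

Average over the other moments and sum over $i$. Each junction appears once for each end and contributes

$$\sum_\pm\big[pQ(I_{++},z\pm d)+qQ(I_{--},z\pm d)\big].$$

Dividing by two gives

$$\Big[\!\Big[\frac{p\xi_+^2+q\xi_-^2-\varepsilon^2z^2}{1-\varepsilon}+(1+\varepsilon)d^2\Big]\!\Big]\le0. \tag{4}$$

*A rotated trial current.* Put $m=\sin\theta$ with $|\theta|<\pi/2$. The amplitude of one grain is

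$$\psi_\theta=(\sqrt p,\sqrt q)=\big(\cos(\tfrac\pi4-\tfrac\theta2),\ \sin(\tfrac\pi4-\tfrac\theta2)\big).$$

It satisfies $\psi_{\theta+t}=e^{tK}\psi_\theta$, with $K=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Let $\Psi_\theta(\sigma)$ be the product of these amplitudes, and let $O_t$ apply $e^{tK}$ to every grain. Define

$$J^t_e(\sigma)=\sum_\tau O_t(\sigma,\tau)\,\Psi_\theta(\tau)\,I_e(\tau).$$

For each $\sigma$, this is a linear combination of flows, with net current $\Psi_{\theta+t}(\sigma)$. Thomson's principle gives

$$\bar R(\theta+t)\le U(t):=\sum_\sigma\sum_er_e(\sigma)J_e^t(\sigma)^2,$$

with equality at $t=0$.

The resistance $r_e$ depends only on the two end grains. Rotations of all other grains are orthogonal and drop out of its term in $U$. Apart from the amplitude of those other grains, the four remaining amplitudes are $pI_{++}$, $qI_{--}$ and $\sqrt{pq}\,(z\pm d)$.

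Let $X=J_{++}-J_{--}$ and $Y=J_{+-}+J_{-+}$. The rotation gives $dX/dt=Y$ and $dY/dt=-X$. It preserves $J_{+-}-J_{-+}$ and the sum of the four squares. Initially $X=\delta$ and $Y=z\cos\theta$. Since antiparallel states have the additional resistance $2\varepsilon_e\rho_e$,

$$U(t)=\text{const}+[\![\varepsilon(z\cos\theta\cos t-\delta\sin t)^2]\!].$$

The function $U(t)-\bar R(\theta+t)$ has a minimum at $t=0$. With primes now denoting $\theta$-derivatives,

$$\bar R'=-2\cos\theta\,[\![\varepsilon\delta z]\!],\qquad \bar R''\le2[\![\varepsilon(\delta^2-(1-m^2)z^2)]\!]. \tag{5}$$

*A differential inequality.* Equation (5) gives

$$\bar R''+4\tan\theta\,\bar R'\le2[\![\varepsilon(\delta^2-4m\delta z-(1-m^2)z^2)]\!].$$

Note that $p\xi_+-q\xi_-=(1-\varepsilon)\delta-mz$. Comparing the coefficients of $\delta^2$, $\delta z$ and $z^2$ verifies the identity

$$
\begin{aligned}
\varepsilon\big(\delta^2-4m\delta z-(1-m^2)z^2\big)
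={}&\frac{(p\xi_+-q\xi_-)^2-\varepsilon^2z^2}{1-\varepsilon}-(1-2\varepsilon)(\delta-mz)^2\\
&-\frac{\varepsilon\,[1-2\varepsilon+(2-\varepsilon)m^2]}{1-\varepsilon}\,z^2 .
\end{aligned}
$$

By Cauchy–Schwarz, $(p\xi_+-q\xi_-)^2\le p\xi_+^2+q\xi_-^2$. Equation (4) then makes the bracket of the first term nonpositive. The other two terms are nonpositive for $\varepsilon_e\le1/2$. Thus

$$\bar R''+4\tan\theta\,\bar R'\le-2\Big[\!\Big[\frac{\varepsilon(1-2\varepsilon)}{1-\varepsilon}z^2\Big]\!\Big]\le0. \tag{6}$$

Because $R(-\sigma)=R(\sigma)$, the mean is even and $\bar R'(0)=0$. Equation (6) says that $\bar R'/\cos^4\theta$ is nonincreasing. Hence $\bar R'\le0$ for $\theta>0$.

*Other averages and strictness.* Add a spin-independent shunt of conductance $s$ between the electrodes, and write $G=1/R$. The argument above applies to $1/(G+s)$. Monotonicity passes to the other two averages through

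$$\ln R=\int_0^\infty\Big(\frac1{G+s}-\frac1{1+s}\Big)ds,\qquad -G=\lim_{s\to\infty}\Big(\frac{s^2}{G+s}-s\Big).$$

Each average is a polynomial in $m$, so it is either strictly monotone on $[0,1]$ or constant. In the constant case, the uniform average over all states equals the saturated value. By Rayleigh's law that value is the minimum, so $R(\sigma)$ is constant. This proves Theorem 1. ∎

*Curvature of the peak.* Suppose all links have the same $\varepsilon\le1/2$. Equation (4) and the triangle inequality give

$$(1-\varepsilon)^2[\![pI_{++}^2+qI_{--}^2]\!]\le(1+\varepsilon)^2[\![z^2]\!],\qquad (1-\varepsilon^2)[\![z^2+d^2]\!]\le[\![z^2]\!].$$

The mean dissipation is

$$\bar R=[\![(1-\varepsilon)(p^2I_{++}^2+q^2I_{--}^2)+2pq(1+\varepsilon)(z^2+d^2)]\!],$$

so $\bar R\le\frac{11}4[\![z^2]\!]/(1-\varepsilon)$. Rayleigh's law gives $\bar R\ge2R_0/3$. The middle expression in Eq. (6) is therefore at most $-A$, where $A=\frac{16}{33}\varepsilon(1-2\varepsilon)R_0$.

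One integration gives $\bar R'\le-\frac A3\sin\theta\cos\theta$ for $\theta\ge0$. A second gives, for every network,

$$\bar R(\theta)\le\bar R(0)-\tfrac1{13}\,\varepsilon(1-2\varepsilon)R_0\,m^2. \tag{7}$$

*Failure at high contrast.* Attach one grain to the first electrode. Join it to $N$ grains through junctions with $g=1/N$. Join each of these to $M$ further grains through junctions with $g=1/(\gamma NM)$. Attach this last layer to the second electrode.

As $M\to\infty$ and then $N\to\infty$, the law of large numbers gives the conductance when the first grain points up:

$$y(m)=\sum_\pm\frac{1\pm m}2\Big(\frac1{1\pm\varepsilon}+\frac\gamma{1\pm\varepsilon m}\Big)^{-1}.$$

By bounded convergence, $\bar R\to p/y(m)+q/y(-m)$. Put $a_\pm=\gamma(1\pm\varepsilon)/[1+\gamma(1\pm\varepsilon)]$. Expansion gives $y(m)/y(0)=1+\kappa_1m+\kappa_2m^2+O(m^3)$, with

$$\kappa_1=\frac{a_+-a_-}{a_++a_-}+\varepsilon(a_+-a_-),\qquad 
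\kappa_2=\frac{\sum_\pm a_\pm^2[\varepsilon-\varepsilon^2(1-a_\pm)]}{a_++a_-}.$$

Hence $\bar R(m)/\bar R(0)=1+(\kappa_1^2-\kappa_1-\kappa_2)m^2+O(m^4)$.

Take $\varepsilon=9/10$ and $\gamma=2/5$. Then $a_+=19/44$, $a_-=1/26$, $\kappa_1\approx1.1905$ and $\kappa_2\approx0.1748$. The coefficient of $m^2$ is approximately $+0.052$. Sufficiently large finite networks therefore have $\bar R(m)>\bar R(0)$ for some $m\ne0$. Their peak splits into maxima on either side of $H_c$, although the grains are unselected.

## 5. What displaces the peak

We now allow different grains to have different switching statistics. In this section all links have the same contrast $\varepsilon$.

*Bounds independent of the network.* Give patterns of voltage drops the inner product $\langle x,y\rangle=\sum_eg_ex_ey_e/R_0$. Let $u$ be the pattern at unit current and $\varepsilon=0$, so that $\|u\|=1$. Let $\Gamma$ be the orthogonal projection onto potential drops, and let $\chi$ multiply link $e$ by $\sigma_i\sigma_j$.

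Kirchhoff's laws for the actual drops $x$ read $\Gamma(1+\varepsilon\chi)x=u$, and Tellegen's theorem gives $R=R_0\langle u,x\rangle$. Therefore

$$\frac R{R_0}=1+\sum_{k\ge1}(-\varepsilon)^kc_k,\qquad c_k=\langle u,(\Gamma\chi)^ku\rangle,\qquad c_1=C_{\rm tr}. \tag{8}$$

Give grain $i$ its own mean $\sin\theta_i$. Then $\bar c_k$ is the expectation of $c_k$ in the product amplitude. Differentiating in a direction $\alpha$ replaces $c_k$ by its commutator with $\sum_i\alpha_iK_i$, where $K_i$ acts on grain $i$ and has norm $1/2$.

Neither $u$ nor $\Gamma$ involves the moments. On link $(i,j)$, only $K_i$ and $K_j$ fail to commute with $\chi$, and the commutators again involve only these two grains. Each commutator therefore multiplies the norm by at most $2|\alpha|$, where $|\alpha|=\max_i|\alpha_i|$. Leibniz's rule gives

$$|D_{\alpha^1}\cdots D_{\alpha^\ell}\,\bar c_k|\le(2k)^\ell\,|\alpha^1|\cdots|\alpha^\ell|. \tag{9}$$

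*The weights at finite contrast.* Let $\theta_i=\Theta(H-h_i)$, so that $h_i$ is the median switching field of grain $i$. Assume that $\Theta$ is nondecreasing with values in $[-\pi/2,\pi/2]$, has bounded first and second derivatives, and satisfies $\Theta(0)=0<\Theta'(0)$.

Put $\Delta=\max|h_i-h_j|$. Let $v_i$ be the volume fractions and $s_i=\frac12\sum_{e\ni i}s_e$. Let $\langle\cdot\rangle_0$ denote the uniform average over all states.

**Theorem 2.** *For $0<\varepsilon\le\varepsilon_0<1/2$ and sufficiently small $\Delta$, every global maximum of $\bar R$ satisfies*

$$H_p-H_c=\sum_i(w_i-v_i)h_i+O(\Delta^2),\qquad 
w_i=\frac{\sum_{j\ne i}\langle R\,\sigma_i\sigma_j\rangle_0}{\sum_k\sum_{j\ne k}\langle R\,\sigma_k\sigma_j\rangle_0}. \tag{10}$$

*Moreover, $\sum_i|w_i-s_i|=O(\varepsilon)$. All constants, and the permitted range of $\Delta$, depend only on $\Theta$ and $\varepsilon_0$.*

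*Proof.* Let $f=(\bar R-R_0)/(\varepsilon R_0)$, regarded as a function of the vector $\theta$. By Eqs. (8) and (9), its first three derivatives are uniformly bounded in the norm $|\cdot|$. It is even, so its gradient vanishes at zero. Equation (7) gives $f(t\mathbf 1)\le f(0)-ct^2$ for $|t|\le\pi/2$. Here $c$ and $C$ denote positive constants depending only on $\Theta$ and $\varepsilon_0$.

Set $t=\Theta(H-h_1)$. Since $|\theta-t\mathbf 1|\le C\Delta$,

$$f(\theta(H))\le f(0)-ct^2+C(|t|+\Delta)\Delta.$$

At $H=h_1$ we have $f\ge f(0)-C\Delta^2$. Every global maximum thus has $|t|\le C\Delta$, and hence $|H_p-h_1|\le C\Delta$.

At such a point, $\theta_j=\Theta'(0)(H_p-h_j)+O(\Delta^2)$ and $d\theta_i/dH=\Theta'(0)+O(\Delta)$. Stationarity becomes

$$\sum_{i,j}f_{ij}(H_p-h_j)=O(\Delta^2),$$

where $f_{ij}$ is the Hessian at zero. The function $f$ is even and multilinear in the $\sin\theta_i$. Consequently $f_{ii}=0$, and $f_{ij}=\langle R\sigma_i\sigma_j\rangle_0/(\varepsilon R_0)$ for $i\ne j$. Also $\sum f_{ij}\le-2c$. Division yields $H_p=\sum w_ih_i+O(\Delta^2)$.

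The zero of $\sum v_i\sin\theta_i$ lies between the extreme $h_i$. Taylor expansion gives $H_c=\sum v_ih_i+O(\Delta^2)$, which proves Eq. (10).

Finally, separate the term $k=1$ in Eq. (8). For $|\alpha|\le1$, Eq. (9) gives $\sum_{i,j}f_{ij}\alpha_j=-2\sum_js_j\alpha_j+O(\varepsilon)$. Divide by the same expression for $\alpha=\mathbf 1$ and choose $\alpha_j=\operatorname{sgn}(w_j-s_j)$. This gives the last assertion. ∎

Cohn's weights are thus the weak-contrast limit of the $w_i$, which include all redistribution of the current.

*Random easy axes and broad distributions.* A weaker statement needs neither two-state grains nor small $\Delta$. Let the moments be independent unit vectors, with $\chi_e=\mathbf n_i\cdot\mathbf n_j$ and densities $\psi_i^2(\mathbf n;H)$. Assume that $\psi_i$ is differentiable in $L^2$, with $2\|\partial_H\psi_i\|\le\Lambda$.

The antisymmetric operator $|\partial_H\psi_i\rangle\langle\psi_i|-|\psi_i\rangle\langle\partial_H\psi_i|$ maps $\psi_i$ to $\partial_H\psi_i$ and has norm at most $\Lambda/2$. The commutator argument then gives $|d\bar c_k/dH|\le2k\Lambda$. Summing Eq. (8), every stationary point of $\bar R$ obeys

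$$\Big|\frac{d\bar C_{\rm tr}}{dH}\Big|\le2\Lambda\,\frac{\varepsilon(2-\varepsilon)}{(1-\varepsilon)^2}. \tag{11}$$

This justifies the use of $C_{\rm tr}$ in Ref. [1] with an explicit error. For identically distributed moments with axial symmetry, $\bar C_{\rm tr}=m^2$. The value of $|m\,dm/dH|$ at the peak is then $O(\varepsilon\Lambda)$, whatever the degree of localization.

## 6. Derivation of the temperature evolution

Two physical ingredients suffice for Eq. (1). Coulomb blockade disfavours small grains on cooling [4] [16], and large grains can be magnetically softer [3].

Let each grain independently be small with probability $n\in(0,1)$, and large otherwise. The volumes are $V_{\rm S}<V_{\rm L}$. The reversal probabilities $p_{\rm S}(H)$ and $p_{\rm L}(H)$ increase continuously and strictly from 0 to 1, with medians $h_{\rm S}$ and $h_{\rm L}$.

Multiply each junction conductance by $b\in[0,1]$ for every small grain it touches. Blockade corresponds to $b=e^{-E_C/2k_BT}$, where $E_C$ is the excess charging energy of a small grain. Since $b=0$ can disconnect the electrodes, we define $H_p$ here by the minimum of the mean conductance, averaged also over sizes.

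Let $\mathcal H(x)$ solve $xp_{\rm S}+(1-x)p_{\rm L}=1/2$. Then

$$H_c=\mathcal H(v),\qquad v=\frac{nV_{\rm S}}{nV_{\rm S}+(1-n)V_{\rm L}}<n.$$

**Theorem 3.** *For any network as in Theorem 1, the three statements in Table 1 hold exactly. The strict inequalities persist for $b$ sufficiently close to 1 and to 0, respectively.*

| Magnetic condition | Blockade | Resistance peak |
|---|---|---|
| $p_{\rm S}=p_{\rm L}$ | any $b$ | $H_p=H_c$ |
| $h_{\rm S}>h_{\rm L}$ | $b=1$ | $H_p=\mathcal H(n)>H_c$ |
| $h_{\rm S}>h_{\rm L}$ | $b=0$ | $H_p=h_{\rm L}<H_c$ |

**Table 1. The three regimes of the two-size model.**

*Proof.* If $p_{\rm S}=p_{\rm L}$, apply Theorem 1 to each arrangement of sizes. At $b=0$, do the same for the subnetwork of large grains. In both cases, constant and disconnected arrangements do not affect monotonicity. The all-large arrangement has positive probability and makes it strict.

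At $b=1$, the network does not depend on the sizes. After averaging over them, the grains are unselected with $p=np_{\rm S}+(1-n)p_{\rm L}$. Theorem 1 gives $H_p=\mathcal H(n)$.

If $h_{\rm S}>h_{\rm L}$, then $p_{\rm S}<1/2<p_{\rm L}$ between the medians. Hence $\mathcal H$ is strictly increasing, and $h_{\rm L}=\mathcal H(0)<\mathcal H(v)<\mathcal H(n)$.

The mean conductance is continuous in $(b,p_{\rm S},p_{\rm L})\in[0,1]^3$. It therefore converges uniformly in $H$ as $b\to0$ or $b\to1$. Each limit is strictly monotone on both sides of its minimum, so the minimizing fields converge as well. ∎

Suppose that thermal activation nearly equalizes the two reversal curves at high temperature. Suppose also that, on cooling, the small grains become harder before the blockade sets in. The system then passes through the rows of Table 1 in order, which is Eq. (1). The intermediate excess needs no exchange. It arises because the magnetometer weights grains by volume while the unblocked network weights them by number.

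The model also suggests why different specimens can share a crossover. For a fixed arrangement of sizes satisfying Theorem 2, let $W$ and $v$ be the sums of $w_i$ and $v_i$ over the small grains. Then

$$H_p-H_c=(W-v)(h_{\rm S}-h_{\rm L})+O(\Delta^2). \tag{12}$$

The weight $W$ depends only on the arrangement, $b$, $\varepsilon$ and the ratios of the $g_e$. To leading order, the crossing condition $W=v$ involves neither the switching fields nor the overall barrier transparency.

For a single layer of junctions in parallel, the crossing can be found exactly. With $m_{\rm S,L}=2p_{\rm S,L}-1$,

$$\bar G=\sum_eg_e\big\{(nb+1-n)^2+\varepsilon_e[nb\,m_{\rm S}+(1-n)m_{\rm L}]^2\big\}.$$

Thus $H_p=\mathcal H\big(nb/(nb+1-n)\big)$. For $h_{\rm S}>h_{\rm L}$, the sign changes exactly once, at

$$k_BT^*=\frac{E_C}{2\ln(V_{\rm L}/V_{\rm S})}. \tag{13}$$

## 7. Effect of the measuring current

Theorems 1–3 assume Ohmic junctions, but their symmetry survives at finite bias. Suppose that each junction characteristic depends on the moments only through $\sigma_i\sigma_j$, and that the steady state is unique. Reversing all moments then leaves the voltage unchanged. For unselected grains, the mean voltage is even in $m$ at every current, so a unique maximum must remain at $m=0$.

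The drift of $H_p$ with current reported in Ref. [1] therefore cannot come from nonlinear conduction among unselected two-state grains with fixed switching statistics. In the two-size model, a bias that weakens the blockade would raise $H_p$ from $h_{\rm L}$. This is the direction observed at 4.2 and 7 K, although we have not solved the nonlinear network.

## 8. Practical implications

*Sensor calibration.* For unselected grains of moderate contrast, the mean peak gives the median switching field by number. No knowledge of the barriers or the contact geometry is needed.

*Device design.* Equation (10) shows that the peak moves when the electrical weights correlate with magnetic hardness. Multiplying all conductances by a common factor has no effect on it.

*Network diagnostics.* Localization enters through fluctuations. Let $\pi_i$ be the fraction of power dissipated in the junctions of grain $i$. For $\varepsilon_e\le1/2$, reversing that grain at most triples their resistances. By Thomson's principle, $\ln R$ then rises by at most $2\pi_i$.

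The Efron–Stein inequality states that $\operatorname{Var}Z\le\sum_i\overline{(Z_i'-Z)_+^2}$, where $Z_i'$ is obtained by resampling the $i$th independent variable [17]. Hence

$$\operatorname{Var}(\ln R)\le4\sum_i\overline{\pi_i^2}. \tag{14}$$

A specimen in which no grain takes an appreciable share of the power stays close to the average curve. Large scatter at fixed field certifies localization. A mean shift alone does not, since Table 1 also applies to uniform lattices.

## 9. Limitations and direct experimental tests

- The grains switch independently. Exchange and dipolar correlations are excluded and can also displace the peak [9].
- Exact equality requires two-state grains. For general vector moments we prove only Eq. (11).
- The largest contrast up to which Theorem 1 holds on all networks lies between $1/2$ and $0.9$. We have not determined it.
- The theorems concern averaged curves. A single sweep through a few critical contacts can peak elsewhere.
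- The two-size model is sufficient for Eq. (1), but it has not been fitted to the CrO₂ data and does not predict the value 15 K. Uniqueness of the crossing is proved only for the parallel layer.
- Aligned, size-sorted powders with weak interactions provide a direct test. Increasing their barrier disorder should leave the mean $H_p$ at $H_c$. Mixing in larger, softer grains that form a connected path should produce the sign change of Table 1.

## 10. Conclusions

For independent, unselected two-state grains with junction contrast up to $1/2$, the mean resistance peak coincides with the coercive field on every network. Current localization alone cannot separate the two fields, although a sufficiently high contrast can.

When the grains differ slightly, Eq. (10) gives the transport-weighted coercive field to all orders in the contrast. Size selection then provides a mechanism for the observed temperature sequence, and its three regimes follow exactly from the same theorem.
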